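\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Cay}{Cay}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{CASE}[thm]{Case}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newcommand{\subcase}[2]{\par\medskip\textbf{Subcase #1.} \emph{#2}\ }

\begin{document}

\title[Odd-order Cayley graphs with cyclic commutator subgroup]{Odd-order Cayley graphs whose cyclic commutator subgroup has few prime divisors are hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a nontrivial finite group of odd order, and let $p$ be the smallest prime divisor of $|G|$. We prove that if $[G,G]$ is cyclic and its order has at most $p$ distinct prime divisors, then all connected Cayley graphs on $G$ are hamiltonian. In particular, three prime divisors are always allowed.
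\end{abstract}

\maketitle

\section{Introduction}

A long-standing conjecture asserts that all finite, connected Cayley graphs with at least three vertices are hamiltonian (see the surveys \cite{CG,WG}). It remains open even for groups with cyclic commutator subgroup. Writing $\omega(N)$ for the number of distinct primes that divide $|N|$, we can state the two basic results on these groups as follows.

\begin{thm}[Maru\v si\v c \cite{Ma}, Durnberger \cite{D1,D2}, Keating--Witte \cite{KW}]\label{KW}
Let $G$ be a finite group with $|G|\ge3$. If $[G,G]$ is cyclic and $\omega([G,G])\le1$, then all connected Cayley graphs on $G$ are hamiltonian.
\end{thm}

\begin{thm}[Morris \cite{Mpq}]\label{Morris}
When $|G|$ is odd, the same conclusion holds if $[G,G]$ is cyclic and $\omega([G,G])\le2$.
\end{thm}

The conclusion is also known for nilpotent groups with cyclic commutator subgroup \cite{GM}, and when $|[G,G]|$ is twice an odd prime \cite{M2p}. As far as we know, the bound in Theorem~\ref{Morris} has not been improved. We replace it with a bound that is always at least $3$, and that grows with the smallest prime divisor of $|G|$:

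\begin{thm}\label{main}
Let $G$ be a nontrivial finite group of odd order, and let $p$ be the smallest prime divisor of $|G|$. If $[G,G]$ is cyclic and $\omega([G,G])\le p$, then all connected Cayley graphs on $G$ are hamiltonian.
\end{thm}

\begin{rem}
The proof does not use Theorem~\ref{Morris}. It is an induction that lifts an arbitrary hamiltonian cycle from the quotient of $G$ by the normal closure of one generator. We have not been able to remove the bound on $\omega([G,G])$ altogether.
\end{rem}

\begin{cor}\label{three}
Let $G$ be a nontrivial group of odd order. All connected Cayley graphs on $G$ are hamiltonian if $[G,G]$ is cyclic of order $q_1^\lambda q_2^\mu q_3^\nu$, or has order $q_1q_2q_3$, where $q_1,q_2,q_3$ are distinct primes.
\end{cor}

No bound is needed in the following situation, which includes every connected $4$-valent Cayley graph of odd, square-free order:

\begin{thm}\label{twogen}
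If $G=\langle a,b\rangle$ is a nontrivial group of odd order, and both $[G,G]$ and $G/[G,G]$ are cyclic, then $\Cay(G;a,b)$ is hamiltonian.
\end{thm}

Connected Cayley graphs whose order is a product of four distinct primes are hamiltonian. This is due to Morris \cite{Mpqrs} for odd primes, and was completed by Lehner, Maghsoudi, and Miraftab \cite{LMM}. For odd primes, we go from four to six:

\begin{cor}\label{six}
If $n>1$ is a product of at most six distinct odd primes, then all connected Cayley graphs of order $n$ are hamiltonian.
\end{cor}

\tableofcontents

\section{Preliminaries}

\subsection{Assumptions, definitions, and notation}

\begin{assump}
For the rest of the paper:
\begin{enumerate}
\item $G$ is a nontrivial group of odd order, generated by $S$.
\item $G'=[G,G]$ is cyclic (except in \S\ref{corpf}), so all of its subgroups are normal in $G$.
\item $p$ is the smallest prime divisor of $|G|$, and $\ell=\max\{3,p-1\}$.
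\end{enumerate}
\end{assump}

\begin{notation}
We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. The subgroup $[a,G]$ is generated by the elements $[a,s]$ with $s\in S$. Since $|G|$ is odd, $[a^i,s^j]$ generates $\langle[a,s]\rangle$ whenever $i,j\in\{\pm1,\pm2\}$.

For $N\triangleleft G$, the graph $\Cay(G/N;S)$ has an edge from $gN$ to $gsN$ for each coset $gN$ and each $s\in S$; parallel edges are kept distinct. As in \cite{Mpq}, $[g](s_1,\dots,s_n)$ is the walk that starts at $g$ and follows edges labelled $s_1,\dots,s_n$. An entry $a^{\pm k}$ stands for $k$ steps labelled $a^{\pm1}$, and $[e]$ is omitted.
\end{notation}

\begin{defn}
Let $N\le G'$. The \emph{voltage} of a closed walk $C=[g](s_1,\dots,s_n)$ in $\Cay(G/N;S)$ is $\Pi C=gs_1\cdots s_ng^{-1}\in N$.
\end{defn}

Translating $C$ on the left conjugates its voltage, and reversing $C$ inverts it. If $\tau$ selects coset representatives, then $\Pi C$ is the product of the elements $\tau(v)\,s\,\tau(vs)^{-1}\in N$ over the oriented edges $[v](s)$ of $C$. So we may treat walks as formal sums of oriented edges, with $\Pi(C+C')=\Pi C\cdot\Pi C'$.

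\begin{defn}
Let $N\le G'$, and let $\pi$ be a set of prime divisors of $|N|$.
\begin{itemize}
\item An element of $N$ \emph{vanishes at} $q\in\pi$ if it lies in $N^q=\{\gamma^q\mid\gamma\in N\}$.
\item A list of elements of $N$ is \emph{separated on $\pi$} if its entries are pairwise distinct modulo $N^q$, for every $q\in\pi$.
\item A set $V\subseteq N$ \emph{serves} $\pi$ if, for each $\gamma\in N$, some element of $\gamma V$ vanishes at no prime in $\pi$.
\end{itemize}
\end{defn}

\begin{rem}\label{odd}
Suppose $\delta\in N$ does not vanish at $q$.
\begin{enumerate}
\item A product of two conjugates of $\delta$ does not vanish at $q$, because no element of odd order inverts $N/N^q$.
\item For $g\in G$, the first $p$ terms of $e,\ \delta,\ \delta\delta^g,\ \delta\delta^g\delta^{g^2},\dots$ are separated on $\{q\}$. Indeed, $g$ acts on $N/N^q\cong\Z_q$ by a scalar $x$ that is either $1$ or of order at least $p$. Since $q\ge p$, we have $1+x+\dots+x^{k-1}\ne0$ for $0<k<p$.
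\end{enumerate}
\end{rem}

\subsection{Factor Group Lemma and Maru\v si\v c's Method}

\begin{lem}[``Factor Group Lemma'' {\cite[\S2.2]{WG}}]\label{FGL}
If $N\le G'$, and the voltage of a hamiltonian cycle $C$ in $\Cay(G/N;S)$ generates $N$, then the preimage of $C$ is a hamiltonian cycle in $\Cay(G;S)$.
\end{lem}

Maru\v si\v c's Method \cite{Ma} is to construct so many cycles in the quotient that one of them must satisfy this hypothesis. We use it in the following form.

\begin{lem}\label{MM}
Suppose
\begin{itemize}
\item $N=\langle\gamma_1,\dots,\gamma_t\rangle\le G'$,
\item $\pi_i$ is the set of primes $q$ such that $\gamma_i$ is the first of $\gamma_1,\dots,\gamma_t$ not to vanish at $q$,
\item $V_i\subseteq\langle\gamma_i\rangle$ serves $\pi_i$, and
\item for some $\gamma\in N$, each element of $\gamma V_1\cdots V_t$ is the voltage of a hamiltonian cycle in $\Cay(G/N;S)$.
\end{itemize}
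Then $\Cay(G;S)$ is hamiltonian.
\end{lem}

\begin{proof}
For $i=t,\dots,1$, choose $v_i\in V_i$ so that $\gamma v_t\cdots v_i$ vanishes at no prime in $\pi_i$. The factors chosen afterwards vanish at every prime in $\pi_i$. So the final product generates $N$, and Lemma~\ref{FGL} applies.
\end{proof}

\begin{lem}\label{serve}
Each of the following sets serves $\pi$:
\begin{enumerate}
\item a set of more than $|\pi|$ elements that is separated on $\pi$;
\item a product $\{e,\delta_1\}\cdots\{e,\delta_t\}$, where each $\delta_i$ is conjugate to $\delta^{\pm1}$ for a fixed $\delta$ that vanishes at no prime in $\pi$, and $(|\pi|,t)$ is $(1,1)$, $(2,2)$, or $(3,4)$;
\item a product $U_1U_2U_3$ of three $\ell$-element sets that are separated on $\pi$, if $|\pi|\le p$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\gamma\in N$. In (1), each prime rules out at most one element.

(2) Since $\{e,\delta^{-1}\}=\delta^{-1}\{e,\delta\}$, we may assume each $\delta_i$ is conjugate to $\delta$. For $t\le2$, use (1) and Remark~\ref{odd}(1). For $t=4$, suppose each $I\subseteq\{1,2,3,4\}$ can be coloured with a prime in $\pi$ at which $\gamma\prod_{i\in I}\delta_i$ vanishes. Sets $I\subset J$ have different colours if $|J\smallsetminus I|\in\{1,2\}$. As there are only three colours, they have the same colour if $|J\smallsetminus I|=3$. So, if $q$ is the colour of $\emptyset$, the product of any three of the $\delta_i$ vanishes at $q$. Then all $\delta_i$ agree modulo $N^q$, and $q=3$. The same argument shows that $\{1,2,3,4\}$ has colour $3$. But then $\emptyset$ and $\{1\}$ both have colour $3$, a contradiction.

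(3) Fix $q\in\pi$, and let $\rho(x)$ count the pairs in $U_1\times U_2$ whose product has image $x$ in $N/N^q$. The number of triples for which $\gamma u_1u_2u_3$ vanishes at $q$ is the sum of $\rho(x)$ over $\ell$ distinct values of $x$. By Theorem~\ref{Pollard} below, this is at most
\[2\ell+\ell^2-\sum_x\min\{2,\rho(x)\}\le\ell^2+2\ell-2\min\{q,2\ell-2\}.\]
Now sum over $q\in\pi$. If $p=3$, the total is at most $9+7+7<\ell^3$. If $p\ge5$, there are at most $\ell+1$ primes, all odd and at least $\ell+1$, so the total is at most
\[(\ell+1)(\ell^2-2\ell+4)+2\bigl((\ell-3)+(\ell-5)+\dots+1\bigr)=\ell^3-\tfrac12\ell^2+6<\ell^3.\]
Hence some triple is ruled out by no prime.
\end{proof}

\subsection{Some known results}

\begin{thm}[Alspach {\cite[Thm.~3.7]{Al}}]\label{Alspach}
If $s\in S$ generates a proper normal subgroup of odd index, and $\Cay(G/\langle s\rangle;S)$ is hamiltonian, then so is $\Cay(G;S)$.
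\end{thm}

\begin{thm}[Chen--Quimpo \cite{CQ}]\label{CQ}
A connected Cayley graph of valency at least $3$ on an abelian group of odd order is hamiltonian connected: any two distinct vertices are the ends of a hamiltonian path.
\end{thm}

\begin{thm}[Pollard \cite{Po}]\label{Pollard}
Let $q$ be prime, let $X,Y\subseteq\Z_q$, and let $\rho(z)$ count the pairs in $X\times Y$ with sum $z$. If $1\le t\le\min\{|X|,|Y|\}$, then
$\sum_z\min\{t,\rho(z)\}\ge t\min\{q,|X|+|Y|-t\}$.
\end{thm}

\subsection{Group theoretic preliminaries}

\begin{lem}\label{fpf}
Suppose $a\in H\le G$ and $G=HN$, where $N=[a,G]$. Let $N_0=[a,H]$ and $B=N/N_0$. Then
\begin{enumerate}
\item $a$ centralizes no nontrivial element of $B$,
\item $G/N_0=B\rtimes(H/N_0)$, and
\item every prime divisor of $|B|$ is at least $2p+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Modulo $N_0$, we have $[a,h\beta]=[a,\beta]$ for $h\in H$ and $\beta\in B$. So the endomorphism $\beta\mapsto[a,\beta]$ of $B$ is surjective, and hence injective. This gives (1). It also gives (2), because $a$ centralizes $H/N_0$. If $q$ divides $|B|$, then $a$ induces an automorphism of $\Z_q$ whose order is odd and at least $p$, which gives (3).
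\end{proof}

\begin{lem}\label{cube}
Suppose $G/G'$ has exponent $3$, $a\notin G'$, and $a^3\in[a,G]$. Then $9\nmid|G'|$, and $[a,G]=\langle a^3\rangle\times M$, where
\begin{itemize}
\item $M$ is a product of Sylow subgroups of $G'$, with $\langle a\rangle\cap M=\{e\}$, and
\item $a$ centralizes no nontrivial element of $M$ whose order is prime to $3$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\langle a\rangle\cap G'=\langle a^3\rangle$. We may treat one Sylow subgroup of $G'$ at a time, by factoring out the others. So assume $G'$ is a nontrivial $q$-group.

If $q=3$, it suffices to show $|G'|=3$. Otherwise, we may assume $G'=\langle[g,h]\rangle$ has order $9$. Then $[g^3,h]=[g,h]^{1+x+x^2}$ with $x\equiv1\pmod3$, so $[g^3,h]=[g,h]^3\ne e$. Since $g^3\in G'$ and $(G')^3$ is central, $g^3$ generates $G'$, and $h$ does not centralize $G'$. By symmetry, $h^3$ generates $G'$, a contradiction.

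If $q\ne3$, then $G=G'\rtimes P$ with $P$ elementary abelian. If $a$ centralizes $G'$, then $a=\gamma u$ with $\gamma\in G'$ and $u\in P\cap Z(G)$, so $[a,G]\le\langle\gamma\rangle=\langle a^3\rangle$; take $M=\{e\}$. Otherwise $a$ fixes no nontrivial element of $G'$, so $a^3=e$ and $[a,G]=G'$; take $M=G'$.
\end{proof}

\subsection{Proof of Corollary~\ref{three}}\label{corpf}

Since $p\ge3$, we need only check that $G'$ is cyclic when $|G'|$ is square-free. In that case $G''$ and $G'/G''$ are cyclic \cite[Thm.~9.4.3]{Ha}. The automorphism group of $G''$ is abelian, so $G''$ is central in $G'$. Hence $G'$ is abelian, and therefore cyclic. \qed

\section{The usual construction: cycles that make two laps}\label{laps}

We lift a cycle by going around it twice, an idea in the spirit of Alspach's lifting arguments \cite{Al}. The local change that we then make is a relative of those used by Durnberger and Maru\v si\v c (cf.\ \cite[Lem.~3.1]{Mpq}).

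\begin{notation}\label{lapnot}
Let $a\in S$, $N=[a,G]$, and $\ol G=G/N$, so $\ol a$ is central in $\ol G$. Assume
\begin{itemize}
\item $m=|\ol a|\ge3$, and
\item $(s_j)_{j=1}^d$ is a hamiltonian cycle in $\Cay(\ol G/\langle\ol a\rangle;S)$, with $d\ge3$.
\end{itemize}
Let $g_j=s_1\cdots s_j$, and choose $r$ with $g_da^r\in N$. The indices $j$, read modulo $d$, are called \emph{positions}. Position $j$ has \emph{label} $s\in S$ if $s_j=s^{\pm1}$.

A sequence of integers $(i_0,\dots,i_d)$ is \emph{admissible} if the differences $z_j=i_j-i_{j-1}$ satisfy
\[1\le z_j\le m-1\qquad\text{and}\qquad z_1+\dots+z_d\equiv r\pmod m.\]
To \emph{raise} position $j$ is to add $1$ to $i_j$ (and also to $i_0$, if $j=d$).
\end{notation}

\begin{lem}\label{twolap}
Each admissible sequence determines a hamiltonian cycle in $\Cay(\ol G;S)$. If the sequence stays admissible when position $j$ is raised, then raising it multiplies the voltage by
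\[g\,[a^{-2},s_j^{-1}]\,g^{-1},\qquad\text{where } g=g_{j-1}a^{i_j}.\]
\end{lem}

\begin{proof}
For $1\le j\le d$, let
\[P_j=[g_{j-1}a^{i_{j-1}+1}](a^{z_j-1},s_j),\qquad Q_j=[g_{j-1}a^{i_{j-1}}](a^{-(m-z_j-1)},s_j).\]
Apart from their final vertices, these two paths partition the coset $\ol{g_{j-1}}\langle\ol a\rangle$. With indices modulo $d$, the path $P_j$ ends where $Q_{j+1}$ starts, and $Q_j$ ends where $P_{j+1}$ starts. Since $d$ is odd, $P_1Q_2P_3\cdots P_d\,Q_1P_2\cdots Q_d$ is a hamiltonian cycle.

Raising position $j$ adds an $a^{\pm1}$-edge to each of $P_j$ and $Q_{j+1}$, and removes one from each of $Q_j$ and $P_{j+1}$. It also replaces the edge $[g](s_j)$ with $[ga^2](s_j)$. The net effect is to add the closed walk $[g](a^2,s_j,a^{-2},s_j^{-1})$.
\end{proof}

Note that $[a^{-2},s]$ is conjugate to the inverse of $[a^{-2},s^{-1}]$. Thus, up to inversion, the factors that arise from positions with label $s$ are conjugate generators of $\langle[a,s]\rangle$.

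\begin{cor}\label{ranges}
Assign an integer $k_j\ge0$, called its \emph{range}, to each position $j$. Assume
\begin{itemize}
\item $k_j<p$ and $k_{j-1}+k_j\le m-2$ for all $j$, and
\item $2\sum_jk_j\le d(m-2)-(m-1)$.
\end{itemize}
Then there is a family of hamiltonian cycles in $\Cay(\ol G;S)$, with an oriented $a^{\pm1}$-edge in common, whose set of voltages has the form $\gamma U_1\cdots U_d$. Here $U_j$ is a list of $k_j+1$ elements of $\langle[a,s_j]\rangle$ that is separated on the primes at which $[a,s_j]$ does not vanish. If $k_j=1$, then $U_j$ consists of $e$ and a conjugate of $[a^{-2},s_j^{-1}]$.
\end{cor}

\begin{proof}
Consider integers $z_j$ with $1+k_{j-1}\le z_j\le m-1-k_j$. Their sum takes $d(m-2)-2\sum k_j+1\ge m$ consecutive values, so we can make it congruent to $r$. The resulting sequence stays admissible when each position $j$ is raised at most $k_j$ times. The factor in Lemma~\ref{twolap} depends only on $j$ and $i_j$, so the statement about voltages follows from Remark~\ref{odd}(2). In $P_j\cup Q_j$, there are $m-2-k_{j-1}-k_j$ oriented $a^{\pm1}$-edges that belong to all of the cycles, and this number is positive for some $j$.
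\end{proof}

\begin{rem}\label{HC}
The graph $\Cay(\ol G;S)$ is hamiltonian connected. Indeed, identifying $\ol{g_ja^i}$ with $(i,j)$ shows that it has a spanning subgraph isomorphic to the standard $4$-valent Cayley graph on $\Z^2/\langle(m,0),(r,d)\rangle$, so Theorem~\ref{CQ} applies.
\end{rem}

The next lemma helps to satisfy the first hypothesis of Corollary~\ref{ranges}.

\begin{lem}\label{picks}
Suppose $S_1$ is a minimal generating set of a quotient $K$ of $G$, $|S_1|\ge2$, and $\Cay(K;S_1)$ is hamiltonian. Then $d=|K|\ge p^2$, and there is a hamiltonian cycle with the following property: any list of at most $p$ elements of $S_1$ (repetitions allowed) occurs as the labels of distinct, pairwise nonadjacent positions.
\end{lem}

\begin{proof}
The order $d$ is composite, so either $d=p^2$ or $h=\lfloor d/p\rfloor\ge p+1$.

If $d=p^2$, then $K=\Z_p\times\Z_p$ and $S_1=\{b,c\}$. Take the cycle $(b^{p-1},c)^p$. For the $i$th element of the list, use the second or the last position of the $i$th repetition of $(b^{p-1},c)$.

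Otherwise, take any hamiltonian cycle. Proper subgroups of $K$ have order at most $h$, so every label occurs among any $h$ consecutive positions. Choose $j_1$ with the first label, and then $j_{i+1}$ with the next label and $j_i+2\le j_{i+1}\le j_i+h+1$. The last choice exceeds $j_1$ by at most $(p-1)(h+1)\le d-2$.
\end{proof}

\section{Other constructions}

The detours in the next proof are standard (see \cite[\S5]{Mpq} and \cite{Mpqrs}). We gain room for more of them by lifting in several stages.

\begin{prop}\label{done}
Assume
\begin{itemize}
\item $S$ is minimal, and $S\cap G'=\emptyset$,
\item $G=\langle a\rangle G'$ for some $a\in S$, and
\item either $|S|\le2$ or $\omega(G')\le2p$.
\end{itemize}
Then $\Cay(G;S)$ is hamiltonian.
\end{prop}

\begin{proof}
We may assume $|S|\ge2$. The group $G/[a,G]$ is generated by a central element and a cyclic subgroup, so $[a,G]=G'$. By Lemma~\ref{fpf}, $G=G'\rtimes\langle a\rangle$, and every prime divisor of $|G'|$ is at least $2p+1$. Let $m=|a|$. After inverting some generators, each $s\in S\smallsetminus\{a\}$ has the form $\gamma_sa^{k_s}$, with $\gamma_s\in G'$ and $1\le k_s\le(m-1)/2$.

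Let $\lambda_s=1$ if $k_s=1$, and $\lambda_s=k_s+1$ otherwise. An \emph{$s$-detour} replaces a subpath $[g](a^{\lambda_s})$ with $[g](s)$ in the first case, and with $[g](s,a^{-(k_s-1)},s)$ in the second. If $\gamma_s\in N\le G'$, a detour turns one hamiltonian cycle in $\Cay(G/N;S)$ into another. It multiplies the voltage by $g\delta_sg^{-1}$, where $\delta_s$ is $\gamma_s$ or $\gamma_s\cdot a\gamma_sa^{-1}$. In both cases, $\langle\delta_s\rangle=\langle\gamma_s\rangle$.

Choose $c\in S\smallsetminus\{a\}$ with $k_c$ minimal, and let $C$ be $(a^m)$ with one $c$-detour. If $|S|=2$, then $\Pi C$ generates $G'$, and we are done. So assume $|S|\ge3$. If $k_c=(m-1)/2$, then all generators other than $a$ have the same image, which generates $G/G'$; we then put one of them in the role of $a$. Thus we may assume $k_c=1$ or $k_c\le(m-3)/2$. Hence $\lambda_s\le m-\lambda_c$ for all $s$, so any subpath labelled $(a^{m-\lambda_c})$ has room for any one detour. Call such a subpath a \emph{run}.

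Write $S\smallsetminus\{a,c\}=\{b_1,\dots,b_t\}$ and $N_i=\langle\gamma_{b_1},\dots,\gamma_{b_i}\rangle$. By minimality, $\{e\}=N_0<\dots<N_t<G'$. We show, for $i=t,\dots,0$, that $\Cay(G/N_i;S)$ has a hamiltonian cycle with $2p+1$ edge-disjoint runs that start in a single coset of $G'$. For $i=t$, apply Lemma~\ref{FGL} to $C$, whose voltage generates $G'/N_t$.

Given such a cycle for some $i>0$, insert $b_i$-detours at the start of $j$ of the runs, where $0\le j\le2p$. This multiplies the voltage in $N_i/N_{i-1}$ by the $j$th power of a fixed generator. Each of the at most $2p$ prime divisors of $|N_i/N_{i-1}|$ rules out at most one $j$, so Lemma~\ref{FGL} applies for some $j$. At least one run is unused, and it has $|N_i/N_{i-1}|\ge2p+1$ lifts.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{twogen}]
By Theorem~\ref{Alspach} and Proposition~\ref{done}, we may assume that neither $a$ nor $b$ generates $\ol G=G/G'$. Assume $|\ol a|\ge|\ol b|$. Since $G'=\langle[a,b]\rangle$, Notation~\ref{lapnot} applies with every $s_j=b$, and $3\le d\le m$. As $\ol G$ is cyclic, we have $\gcd(m,r,d)=1$ and $m\ge5$.

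There is an integer $T\equiv r\pmod m$ with $\gcd(T,d)=1$ and $d\le T\le(m-1)d$. Indeed, at least $\phi(d)$ residues modulo $md$ satisfy the first two conditions. The last condition excludes only those represented by some $T$ with $|T|<d$. There are at most two of these, and at most one if $d=3$.

Let $i_j=\lfloor jT/d\rfloor$ for $j\in\Z$, and let $C$ be the cycle determined by $(i_0,\dots,i_d)$. Choose $u,v$ with $uT-vd=1$, and let $g=b^ua^v$. The translate $gC$ is determined by the sequence $i_{j-u}+v=\lfloor(jT-1)/d\rfloor$. So $C$ is obtained from $gC$ by raising position $d$. By Lemma~\ref{twolap}, $(g\,\Pi C\,g^{-1})^{-1}\,\Pi C$ generates $G'$. This element is a power of $\Pi C$, so Lemma~\ref{FGL} applies.
\end{proof}

Our last construction handles generators that become redundant modulo $[a,G]$.

\begin{lem}\label{tour}
Assume
\begin{itemize}
\item $G=B\rtimes H$, where $B$ is cyclic, $|H|\ge9$, and $S\cap B=\emptyset$,
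\item $\Cay(H;S\cap H)$ is hamiltonian connected,
\item each $s\in S$ is written as $\gamma_sh_s$, with $\gamma_s\in B$ and $h_s\in H$, and
\item $u\in Z(H)$ does not centralize $\gamma_c$, for some $c\in S$.
\end{itemize}
Then $\Cay(G;S)$ has a hamiltonian cycle that covers each coset $\beta H$ by a single subpath, in such a way that four of these subpaths go from a vertex $g$ to $gu^{\pm1}$.
\end{lem}

\begin{proof}
Write $B$ additively, and call the vertex $\beta h$ \emph{port $h$ of $\beta$}. An edge \emph{of type $(s,h)$} is an $s$-edge that starts at port $h$ of some $\beta$. It ends at port $hh_s$ of $\beta+h\gamma_sh^{-1}$. A \emph{tour} of a subgroup $B_1\le B$ is a set of edges that forms a hamiltonian cycle on $B_1$ when the cosets are contracted, and uses two distinct ports of each $\beta\in B_1$. Call $\beta$ \emph{good} if these two ports differ by $u^{\pm1}$. By hamiltonian connectedness, it suffices to find a tour of $B$ with four good elements.

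We begin with $B_1=\langle\gamma_c\rangle=\Z_n$, where $\gamma_c=1$. The edges of type $(c,e)$ form a tour with ports $e$ and $h_c$. If $h_c=u^{\pm1}$, every element is good, so assume otherwise. Let $h\in\{u,u^{-1}\}$ act on $\Z_n$ as multiplication by $\kappa$. This has odd order greater than $1$, so $n\ge7$ and $\kappa=\pm k$ with $2\le k\le(n-1)/2$. An \emph{exchange at $\beta$} deletes the edges $\{\beta,\beta+1\}$ and $\{\beta+k,\beta+k+1\}$, and inserts the edges $\{\beta,\beta+k\}$ and $\{\beta+1,\beta+k+1\}$ of type $(c,h)$. The ports at the four affected elements become the four pairs in $\{e,h_c\}\times\{h,hh_c\}$. So the result is a tour with two good elements. If $\kappa=+k$, they are $\beta+1$ and $\beta+k$.
\begin{itemize}
\item If $n=7$, choose $h$ so that $\kappa=2$, and make exchanges at $0$ and $3$. The ports at $3$ are then $h$ and $hh_c$, and $1,2,4,5$ are good.
\item If $n>7$, we can choose $h$ so that $k\le(n-5)/2$. For otherwise $2\kappa$ and $2\kappa^{-1}$ both lie in $\{\pm1,\pm3\}$; multiplying them gives $n=13$ and $\kappa^2=-1$, which is impossible. Now make exchanges at $0$ and $k+2$.
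\end{itemize}

Next, suppose a subgroup $B_1\supseteq\langle\gamma_c\rangle$ has a tour with four good elements, and $\gamma_s\notin B_1$. Choose edges $f_0,f_1$ of the tour whose ends lie in four different cosets. In each of these cosets, mark the port used by the other edge of the tour. Since $|H|\ge9$, there is some $h$ such that neither $h$ nor $hh_s$ equals one of the four marked ports. Let $t=|B_1+\langle\gamma_s\rangle:B_1|$, and take the translates of the tour by $j\cdot h\gamma_sh^{-1}$, for $0\le j<t$. For each $j<t-1$, delete the copies of $f_{j\bmod2}$ from translates $j$ and $j+1$, and join the corresponding cosets by two edges of type $(s,h)$.

The result is a tour of $B_1+\langle\gamma_s\rangle$. Only $f_0$ is deleted from the first translate, and only $f_1$ from the last, because $t$ is odd. So each good element stays good in one of these two translates. Repeating this step, we reach a tour of $B$.
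\end{proof}

\section{Proof of Theorem~\ref{main}}\label{mainpf}

We argue by induction on $|G|$. The hypotheses pass to nontrivial quotients.

\begin{assump}\label{setup}
We make the following assumptions and choices.
\begin{enumerate}
\item $S$ is minimal.
\item $S\cap G'=\emptyset$ (by Theorem~\ref{Alspach} and induction).
\item $a\in S$ maximizes the order $m$ of $a$ modulo $[a,G]$. So $m\ge p$, and every element of $S$ has order at most $m$ modulo $G'$.
\item $N=[a,G]$ and $d=|G:\langle a\rangle N|$.
\item $S_1\subseteq S$ is a minimal generating set of $G/\langle a\rangle N$.
\item $H=\langle a,S_1\rangle$ and $N_0=[a,H]$. Then $G=HN$, so $H/N_0\cong G/N$ by Lemma~\ref{fpf}.
\end{enumerate}
\end{assump}

If $d>1$, induction gives a hamiltonian cycle in $\Cay(H/\langle a\rangle N_0;S_1)$, so Section~\ref{laps} applies to $H$. The commutators $[a,s]$ with $s\in S_1$ generate $N_0$. List them in any order, and let $\pi_s$ be the corresponding sets of primes in Lemma~\ref{MM}. We call the nonempty sets $\pi_s$ \emph{blocks}. The block $\pi_s$ will always be served by positions with label $s$. Any position that we do not mention has range $0$.

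\begin{rem}
The proof divides as follows.
\begin{itemize}
\item $d=1$ (Case~\ref{c1}).
\item $d>1$ and $H\ne G$ (Case~\ref{c2}).
\item $d>1$ and $H=G$, so that $S=\{a\}\cup S_1$ and $N_0=N$:
\begin{itemize}
\item $|S|\ge3$, and either $m\ge5$ or no block has three primes (Case~\ref{c3});
\item $|S|=2$ and $m\ge5$ (Case~\ref{c4});
\item the remaining situations, in which $m=3$ (Case~\ref{c5}).
\end{itemize}
\end{itemize}
\end{rem}

\begin{CASE}\label{c1}
Assume $d=1$.
\end{CASE}

\begin{proof}
Proposition~\ref{done} applies.
\end{proof}

\begin{CASE}\label{c2}
Assume $d>1$ and $H\ne G$.
\end{CASE}

\begin{proof}
Choose $c\in S\smallsetminus H$. By Lemma~\ref{fpf} and Remark~\ref{HC}, we may apply Lemma~\ref{tour} to $G/N_0$ with $u=a$. Call the four resulting subpaths \emph{passes}.

Take a family of cycles in $H/N_0$ from Corollary~\ref{ranges}, and delete their common edge. After a translation, and perhaps a reversal, each of the resulting paths can replace a given pass. Different passes can be replaced independently, using different families. So, up to a constant factor, the available voltages are the product of all the sets $U_j$ in the four families, each conjugated and perhaps inverted. These operations preserve the hypotheses of Lemma~\ref{serve}. By Lemma~\ref{MM}, it remains to serve all of the blocks.

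\subcase{i}{Assume $\omega(N_0)\le3$ and $(m,d)\ne(3,3)$.}
Then $d(m-2)-(m-1)\ge2$, so each pass can have one position of range $1$, with any label. By Lemma~\ref{serve}(2), at most four such positions are needed in total.

\subcase{ii}{Assume $\omega(N_0)\ge4$.}
Then $m,d\ge p\ge5$, so Corollary~\ref{ranges} allows any ranges with sum at most $p-2$ in each pass. If a block has at least $p-1$ primes, give it a position of range $\ell-1=p-2$ in each of three passes. There is at most one other prime, and it gets a position of range $1$ in the fourth pass. Otherwise, give each block $\pi_s$ one position of range $|\pi_s|$. Put the first two blocks in passes of their own, and all others in a third pass. Parts (1) and (3) of Lemma~\ref{serve} show that every block is served.

\subcase{iii}{Assume $m=d=3$.}
Then $p=3$, $N=G'$, $S_1=\{b\}$, and $H/N_0\cong\Z_3\times\Z_3$. Since $a^2$ does not centralize $\gamma_c$, we may assume $ab^{-1}$ does not, by inverting $b$ if necessary. Apply Lemma~\ref{tour} with $u=ab^{-1}$ instead. Both
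\[(b,a,b^{-1},a,b^2,a^2)\qquad\text{and}\qquad(a^2,b^2,a,b^{-1},a,b)\]
are hamiltonian paths from $e$ to $u$ in $H/N_0$. Their difference is the closed walk $(b^2,a,b^{-2},a^{-1})$, whose voltage generates $N_0$. Either path can be used in each of the four passes, so Lemma~\ref{serve}(2) applies.
\end{proof}

\begin{CASE}\label{c3}
Assume $H=G$ and $|S|\ge3$. Also assume that $m\ge5$ or that no block has three primes.
\end{CASE}

\begin{proof}
Use the cycle of Lemma~\ref{picks}, and give each block $\pi_s$:
\begin{itemize}
\item one position of range $|\pi_s|$, if $m\ge5$ and $|\pi_s|<\ell$;
\item three positions of range $\ell-1$, if $m\ge5$ and $|\pi_s|\ge\ell$;
\item $|\pi_s|$ positions of range $1$, if $m=3$.
\end{itemize}
This requires at most $\omega(N_0)\le p$ positions, so they can be chosen pairwise nonadjacent. Each range is at most $m-2$, and $d\ge p^2\ge2p+3$, so
\[d(m-2)-2\textstyle\sum k_j\ge3(m-2)\ge m-1.\]
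Thus Corollary~\ref{ranges} applies. Every block is served, by Lemma~\ref{serve}, so Lemma~\ref{MM} completes the proof.
\end{proof}

\begin{CASE}\label{c4}
Assume $d>1$, $S=\{a,b\}$, and $m\ge5$.
\end{CASE}

\begin{proof}
Here $N=G'=\langle[a,b]\rangle$, we may take every $s_j=b$, and $d\le|\ol b|\le m$.

\subcase{i}{Assume $m$ is composite.}
Then $m\ge p^2$, so $2(\ell-1)\le m-2$ and $6(\ell-1)\le2m-5$. Hence Corollary~\ref{ranges} allows three positions of range $\ell-1$, and Lemmas~\ref{serve}(3) and~\ref{MM} apply.

\subcase{ii}{Assume $m$ is prime.}
By Theorem~\ref{twogen}, we may assume $G/G'$ is not cyclic. Then $d=m$, and we may take $r=0$. Let $q$ be a prime divisor of $|G'|$. If $G$ centralizes $G'/(G')^q$, then $[a,b]^m\equiv[a^m,b]\equiv e$ modulo $(G')^q$, so $q=m$. Otherwise $q\equiv1\pmod m$. Therefore $p=m$.

In particular, there is at most one $q$ for which both $ba^2$ and $ba^3$ centralize $G'/(G')^q$. So we can choose $z\in\{2,3\}$ such that $g=ba^z$ centralizes $G'/(G')^q$ for at most $(p+1)/2$ of the primes $q$. Call these primes \emph{special}.

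Let $C_0$ be the cycle with $i_j=jz$. It is invariant under translation by $g$, so $g$ centralizes $\Pi C_0$. Hence $\Pi C_0$ vanishes at every prime that is not special. For $1\le j\le p-1$, let $C_j$ be obtained from $C_0$ by raising positions $1,\dots,j$. This is admissible, because $2\le z\le p-2$. The successive factors from Lemma~\ref{twolap} are conjugate to one another by $g$, so $\Pi C_0,\dots,\Pi C_{p-1}$ are separated on all prime divisors of $|G'|$, by Remark~\ref{odd}(2). Thus none of $\Pi C_1,\dots,\Pi C_{p-1}$ vanishes at a nonspecial prime, and at most one vanishes at each special prime. Since $p-1>(p+1)/2$, one of them generates $G'$.
\end{proof}

\begin{CASE}\label{c5}
Assume $d>1$, $H=G$, and $m=3$. Also assume that $|S|=2$ or that some block has three primes.
\end{CASE}

\begin{proof}
Section~\ref{last} is devoted to this case.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{six}]
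Let $|G|=n$. Then $G'$ and $G/G'$ are cyclic \cite[Thm.~9.4.3]{Ha}, and $\omega(G')\le5<2p$. We use induction on $n$, and adopt Assumption~\ref{setup}. By Theorem~\ref{main}, Theorem~\ref{twogen}, and Proposition~\ref{done}, we may assume that $\omega(G')\ge4$, that $|S|\ge3$, and that no element of $S$ generates $G/G'$. Then $\omega(G')=4$, $\omega(G/G')=2$, $m\ge5$, and $d>1$.

If $N_0=G'$, then $H=G$ and $d$ is prime, which forces $|S|=2$. So $N_0\ne G'$, and $\omega(N_0)\le3\le p$. This bound on $\omega(N_0)$ is the only bound on the number of primes that is used in Cases~\ref{c2} and~\ref{c3}, so one of those cases applies.
\end{proof}

\section{Proof of Case~\ref{c5}}\label{last}

Since $m=3$, the group $G/G'$ has exponent $3$, so Lemma~\ref{cube} is available. We need a version of Lemma~\ref{twolap} in which $\langle a\rangle$ is only normal in the quotient, rather than central. For $M=\{e\}$, this is the setting of Alspach's Theorem~\ref{Alspach}.

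\begin{lem}\label{normal}
Assume
\begin{itemize}
\item $a\in S$, $M\le G'$, $\langle a\rangle\cap M=\{e\}$, and $\langle a\rangle M\triangleleft G$,
\item $(s_j)_{j=1}^d$ is a hamiltonian cycle in $\Cay(G/\langle a\rangle M;S)$, with $d\ge3$,
\item $\epsilon_2,\dots,\epsilon_d\in\{\pm1\}$, and
\item $s_1a^{\epsilon_2}s_2\cdots a^{\epsilon_d}s_d=a^{-z}w$, where $0<z<|a|$ and $\langle w\rangle=M$.
\end{itemize}
Then $\Cay(G;S)$ is hamiltonian.
\end{lem}

\begin{proof}
In $G/M$, consider the closed walk $W=(a^z,s_1,a^{\epsilon_2},s_2,\dots,a^{\epsilon_d},s_d)$ and its translate $aW$. Keep their $s_j$-edges, and replace their $a$-edges as follows. In $\langle a\rangle$, use the paths $[a](a^{z-1})$ and $(a^{-(|a|-z-1)})$. The two walks enter any other coset of $\langle a\rangle$ at distinct vertices $v$ and $av$, and leave it from $va^{\epsilon_j}$ and $ava^{\epsilon_j}$. Follow edges labelled $a^{-\epsilon_j}$ from $v$ to $ava^{\epsilon_j}$, and from $av$ to $va^{\epsilon_j}$.

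In every coset, the two new paths partition the vertices, and each leads from one walk to the other. Since $d$ is odd, we obtain a hamiltonian cycle $C$ in $\Cay(G/M;S)$. The difference $C-W-aW$ is an integer combination of cycles labelled $(a^{|a|})$, whose voltage is trivial. So $\Pi C=w\cdot awa^{-1}$. This generates $M$ by Remark~\ref{odd}(1), so Lemma~\ref{FGL} applies.
\end{proof}

\medskip\noindent\textbf{Case I.} \emph{Assume $|S|\ge3$.}

\begin{proof}
Some block $\pi_b$ has three primes, so $\omega(N)=3$ and $N=\langle[a,b]\rangle$. Write $N=\langle a^3\rangle\times M$, as in Lemma~\ref{cube}.

\subcase{i}{Assume $a^3\ne e$.}
Then $\omega(M)\le2$. By Lemma~\ref{picks}, there are nonadjacent positions $j,j'$ with label $b$. Since $d\ge9$, we may rotate the cycle so that $1<j,j'<d$. Let $(\epsilon_j,\epsilon_{j+1})=(\epsilon_{j'},\epsilon_{j'+1})=(1,-1)$. Changing one sign multiplies $s_1a^{\epsilon_2}s_2\cdots a^{\epsilon_d}s_d$ by $a^{\pm2}$ modulo $N$. So we can choose the other signs to make this product equal to $a^i\nu$, with $i\in\{1,2\}$ and $\nu\in N$.

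Changing either pair $(1,-1)$ to $(-1,1)$ multiplies $\nu$ by a conjugate of $[b,a^2]^{\pm1}$ that does not depend on the other pair. By Lemma~\ref{serve}(2), we can arrange that the $M$-component of $\nu$ generates $M$. Since $a^i\nu\notin M$, Lemma~\ref{normal} applies.

\subcase{ii}{Assume $a^3=e$.}
Then $N=M$ contains three Sylow subgroups of $G'$, so $N=G'$. Hence $S$ is a basis of the elementary abelian group $G/G'$. Let $(t_j)_{j=1}^{d/3}$ be a hamiltonian cycle in the Cayley graph of the subgroup of $G/G'$ generated by $S_1\smallsetminus\{b\}$. In Notation~\ref{lapnot}, use the cycle $(b,b,t_j)_{j=1}^{d/3}$, for which $r=0$.

Since $9\mid d$, the differences $(z_j)=(1,1,2)^{d/3}$ give an admissible sequence. Within any one triple, we can pass from $(1,1,2)$ to $(1,2,1)$ and then to $(2,1,1)$, by raising two positions with label $b$. By Remark~\ref{odd}(1), the three resulting factors are separated on $\pi_b$. There are at least three triples, and they can be changed independently. So Lemmas~\ref{serve}(3) and~\ref{MM} apply.
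\end{proof}

\noindent\textbf{Case II.} \emph{Assume $S=\{a,b\}$.}

\begin{proof}
We have $G/G'\cong\Z_3\times\Z_3$, and $[g,G]=G'$ for each $g\in\{a,b,ab,ab^{-1}\}$. No bound on $\omega(G')$ will be needed.

\subcase{i}{Assume $a^3$ and $b^3$ are not both trivial.}
Name the generators so that $a^3\ne e$, and so that $3$ divides $|a^3|$ if it divides $|b^3|$. Write $G'=\langle a^3\rangle\times M$. For $\epsilon=\pm1$, let
\[u_\epsilon=b\,a^\epsilon\,b\,a^{-\epsilon}\,b\in G'.\]
We claim that $u_\epsilon$ vanishes at no prime divisor $q$ of $|M|$. Work modulo $(G')^q$. If $q=3$, then $G'$ is central and $b^3=e$, so $u_\epsilon=[b,a^{-\epsilon}]\ne e$. If $q\ne3$, then $G=\Z_q\rtimes(\Z_3\times\Z_3)$ acts on $\Z_q$ by affine maps, with $G'$ acting by translations. Since $a$ does not centralize $\Z_q$, we can choose coordinates in which $a$ is $t\mapsto xt$ and $b$ is $t\mapsto yt+1$, where $x^3=y^3=1$ and $x\ne1$. Then $u_\epsilon$ is translation by
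\[1+yx^\epsilon+y^2=\begin{cases}1-x^{-\epsilon}&\text{if }y=1,\\ y(x^\epsilon-1)&\text{if }y\ne1,\end{cases}\]
which is nonzero. This proves the claim.

Also, $u_1^{-1}u_{-1}$ is conjugate to $[b,a^2]$, which generates $G'\ne M$. So $u_\epsilon\notin M$ for some $\epsilon$, and Lemma~\ref{normal} applies to the cycle $(b,b,b)$.

\subcase{ii}{Assume $a^3=b^3=e$.}
Suppose first that $(ab)^3=(ab^{-1})^3=e$. Each Sylow subgroup of $G'$ has cyclic automorphism group, so it is centralized by one of $a,b,ab,ab^{-1}$. Lemma~\ref{cube} then implies $|G'|\le3$, and Theorem~\ref{KW} applies.

So, after inverting $b$ if necessary, we may assume $t=ab$ satisfies $t^3\ne e$. The construction that follows extends the one at the end of \cite[\S6]{Mpq}. We phrase it with a dominating cycle of triangles, as in \cite{HN}.

Write $G'=\langle t^3\rangle\times M$ and $n=|t^3|$. Modulo $(G')^3$, we have $t^3=a^3b^3[b,a]^3=e$. Since $9\nmid|G'|$, this implies $3\nmid n$. In $G/M$, the subgroup $\langle t\rangle$ is normal, of order $3n$ and index $3$. There $ba=t^a=t^\kappa$, where $\kappa\equiv1\pmod3$ and $\kappa^3\equiv1\pmod{3n}$. As $G/M$ is nonabelian, we may take $4\le\kappa\le3n-2$.

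Each vertex of $\Cay(G/M;S)$ lies in exactly one triangle $A_i=t^i\langle a\rangle$ and exactly one triangle $B_i=t^i\langle b\rangle$, where $i\in\Z_{3n}$. Using $b=t^\kappa a^{-1}$, we see that
\[W=[b^{-1}]\bigl(b^{-1},a,\ (b^{-1},a^{-1})^{\kappa-1},\ b,a^{-1},\ (b,a)^{3n-\kappa-2}\bigr)\]
is a cycle whose edges lie, in order, in the triangles
\[B_0,A_\kappa,\quad B_\kappa,A_{\kappa-1},\dots,B_2,A_1,\quad B_1,A_{\kappa+1},\quad B_{\kappa+2},A_{\kappa+2},\dots,B_{3n-1},A_{3n-1}.\]
Thus $W$ uses one edge of every triangle except $A_0$ and $B_{\kappa+1}$.

These two triangles are disjoint. Indeed, $A_0$ meets only $B_0$, $B_1$, and $B_{-\kappa}$. The first two differ from $B_{\kappa+1}$ because $\kappa+1\equiv2\pmod3$. If $2\kappa\equiv-1\pmod{3n}$, then cubing gives $3n\mid9$, which is impossible.

So each vertex missed by $W$ is the third vertex of a triangle that $W$ uses. Choose one such triangle for each missed vertex, and replace its edge $(s^{\pm1})$ with the path $(s^{\mp2})$. This produces a hamiltonian cycle in $\Cay(G/M;S)$. Its voltage is $\Pi W$, because $a^3=b^3=e$.

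Finally, $\kappa-1$ and $3n-\kappa-2$ are multiples of $3$. Hence, modulo $\langle t^3\rangle$, the voltage $\Pi W$ is conjugate to $b^{-1}aba^{-1}$, which generates $G'/\langle t^3\rangle\cong M$. So $\Pi W$ generates $M$, and Lemma~\ref{FGL} applies.
\end{proof}

\end{document}
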